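\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}
\title{The conditional Entropy Power Inequality for partial sums\\ and at finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the conditional Entropy Power Inequality for bosonic quantum systems in two directions.
First, for any linear mixing of inputs that are conditionally independent given a quantum memory, we prove that the conditional entropy power is fractionally superadditive over the partial sums of the inputs.
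This inequality is optimal and needs no hypothesis on the energy or on the memory.
It implies that the conditional entropy is monotone along the quantum central limit theorem.
Second, for the beam-splitter and the squeezing we determine the optimal bound when the inputs have limited energy.
It is the value of an explicit convex program that does not depend on the number of modes.
It is strictly larger than the entropy power bound, except for a beam-splitter whose inputs have equal conditional entropies.
The difference is exponentially small in the energy, and we determine it up to a constant factor.
The proofs resolve the conditional Fisher information into a one-parameter family, each member of which obeys its own Stam inequality.
\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_K$ be independent random variables with values in $\mathbb{R}^k$, and let $S$ be the Shannon differential entropy.
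According to the classical Entropy Power Inequality \cite{Stam}, the entropy power $\exp(2S/k)$ of their sum is at least the sum of their entropy powers.
A stronger inequality \cite{ABBN,MB,MG} compares the total sum with overlapping partial sums:
\begin{equation}\label{eq:classical}
\exp\frac{2S(X_1+\cdots+X_K)}{k}\ge\sum_{s\subseteq\{1,\ldots,K\}}\beta_s\exp\frac{2S\left(\sum_{i\in s}X_i\right)}{k}\;.
\end{equation}
Here $\beta$ is any \emph{fractional packing}, that is, $\beta_s\ge0$ and $\sum_{s\ni i}\beta_s\le1$ for each $i$.

In quantum optics, random variables are replaced by bosonic systems with $n$ modes and $S$ by the von Neumann entropy.
The sum of two inputs $A$ and $B$ becomes the output $C$ of a beam-splitter ($0<\eta<1$) or of a squeezing ($\eta>1$).
After the unconditioned inequality of \cite{KS,DMG}, De Palma and Trevisan \cite{DT} proved the following conjecture of Koenig \cite{Koenig}.
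If $A$ and $B$ have finite energy and are conditionally independent given a quantum memory $M$ of finite entropy, then
\begin{equation}\label{eq:DT}
\exp\frac{S(C|M)}{n}\ge\eta\exp\frac{S(A|M)}{n}+|1-\eta|\exp\frac{S(B|M)}{n}\;.
\end{equation}
They also showed that equality is approached by Gaussian states whose energy diverges.

Falco and De Palma \cite{FD} extended \eqref{eq:DT} to any linear mixing of $K$ inputs, under the same finiteness hypotheses and with only the single inputs on the right-hand side.
There are also versions for classical noise \cite{DH} and for correlated inputs \cite{DT2}.
Without memory more is known.
Beigi and Mehrabi \cite{BM} proved an analogue of \eqref{eq:classical} for the balanced mixing of finite-energy states.
The entropy photon-number inequality, which is the optimal bound for the beam-splitter, has recently been proven in \cite{OpenAI}.
The latter cannot survive quantum conditioning, since \eqref{eq:DT} is optimal at infinite energy.

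Our first result is \eqref{eq:classical} with quantum memory (Theorem \ref{thm:EPI}).
Let $C$ be any linear mixing of conditionally independent inputs, and let $C_s$ be the normalized partial sum of the inputs in $s$, with weight $\eta_s$.
Then
\begin{equation}\label{eq:main}
\exp\frac{S(C|M)}{n}\ge\sum_s\beta_s\,\eta_s\exp\frac{S(C_s|M)}{n}\;.
\end{equation}
We assume only that each input has finite entropy.
The bound is optimal (Theorem \ref{thm:opt}), and it gives the monotonicity of the conditional entropy along the central limit theorem (Corollary \ref{cor:CLT}).

Our second result is the optimal form of \eqref{eq:DT} at every finite energy (Theorem \ref{thm:energy}).
Let $S(A|M)=na$ and $S(B|M)=nb$, and let the inputs have at most $E_A$ and $E_B$ photons per mode.
We express the best lower bound $\Phi$ on $S(C|M)/n$ as a convex program, the same for all $n$.
We then estimate the gap $\Gamma=\Phi-\ln(\eta e^a+|1-\eta|e^b)$ between this bound and \eqref{eq:DT} (Theorem \ref{thm:gap}).
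It vanishes only if $\eta<1$ and $a=b$.
In all other cases, when the energies grow with bounded ratio, up to constant factors
\begin{equation}\label{eq:rate}
\Gamma\asymp\exp\left(-\frac{2\pi\sqrt{E_AE_B}}{\left|\sinh\frac{a-b}{2}\right|}\right)\quad(\eta<1)\;,\qquad
\Gamma\asymp\exp\left(-\frac{2\pi\sqrt{E_AE_B}}{\cosh\frac{a-b}{2}}\right)\quad(\eta>1)\;.
\end{equation}
Thus an energy of order $\ln(1/\delta)$ is necessary and sufficient to come within $\delta$ of equality in \eqref{eq:DT}.

As in \cite{KS,DT}, we follow the entropy along the heat semigroup.
The argument has three parts:
\begin{itemize}
\item We write the entropy production as an integral of Fisher informations $J_z$ over $z\in(-\half,\half)$, and prove a Stam inequality for each $z$.
The use of metrics that are linear in the state \cite{LR}, combined with the variance drop argument of \cite{MB}, is due to Beigi and Mehrabi \cite{BM}.
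We extend it to quantum memories and to general mixings.
\item We identify the functions $z\mapsto 1/J_z$ that are possible at a given energy.
To relate them to the entropy we iterate the doubling argument of classical information theory \cite{GN,AJN}, with a martingale as in \cite{Arikan}, and use a stable form of the Stam inequality.
\item Equality in \eqref{eq:DT} requires the functions $J_z$ of the two inputs to be proportional, after a reflection in the case of the squeezing.
The energy confines their Fourier transforms to two discs, which are disjoint above a critical frequency.
This frequency gives the exponent in \eqref{eq:rate}.
\end{itemize}

Section \ref{sec:GQS} fixes the setting.
Sections \ref{sec:Fisher} and \ref{sec:Stam} contain the de Bruijn identity and the Stam inequality, and Section \ref{sec:EPI} proves \eqref{eq:main}.
Sections \ref{sec:energy} and \ref{sec:gap} deal with finite energy.
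Section \ref{sec:cap} gives an application and Section \ref{sec:concl} concludes.
Two auxiliary lemmas are proven in the appendices.

\section{Gaussian quantum systems}\label{sec:GQS}
All Hilbert spaces are separable.
An $n$-mode system has quadratures $R=(Q^1,P^1,\ldots,Q^n,P^n)$ with $[R^j,R^k]=i\Delta^{jk}$, ladder operators $\hat a_k=(Q^k+iP^k)/\sqrt2$ and Hamiltonian $H=\sum_k\hat a_k^\dag\hat a_k$.
By \emph{energy} we always mean the energy per mode $\Tr[\rho H]/n$.
A state with energy $E$ and covariance matrix $\sigma$ satisfies
\begin{equation}\label{eq:maxent}
S\le n\,g(E)\;,\qquad S\le n+\half\ln\det\sigma\;,\qquad g(E):=(E+1)\ln(E+1)-E\ln E\;,
\end{equation}
and the entropy is continuous on sets of bounded energy \cite{Holevo}.

The displacement $D(x)=e^{-iG_x}$, where $G_x=-x^T\Delta^{-1}R$, shifts $R$ by $x\in\mathbb{R}^{2n}$.
For a state $\rho$ of an $n$-mode system $A$ and a memory $M$ we write
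\[
\rho^x:=D(x)\,\rho\,D(x)^\dag\;,\qquad\rho(t):=\EE\,\rho^{\sqrt tX}\;,
\]
where $X$ is a standard Gaussian vector.
The heat semigroup $\rho\mapsto\rho(t)$ raises the energy of $A$ by $t$.
Throughout, $\int\dd z$ denotes the integral over $(-\half,\half)$.

\subsection{Conditional entropy}
Since the memory may have infinite entropy, we set
\[
S(A|M):=S(A)-I(A:M)\in(-\infty,+\infty]
\]
whenever $I(A:M):=S(\rho_{AM}\|\rho_A\otimes\rho_M)$ is finite.
Suppose that the systems to the left of the bar have finite entropy.
Then, for any memory, $|S(A|M)|\le S(A)$, and the conditional entropy is additive, does not decrease under channels on $M$, and obeys the chain rule $S(AB|M)=S(A|M)+S(B|AM)$ \cite{Kuz,Shirokov}.
We need two more facts.
\begin{itemize}
\item[(P1)] If $\rho=\bigoplus_j\pi_j\rho_j$ is block diagonal in $M$ and $I(A:M)<\infty$, then $S(A|M)_\rho=\sum_j\pi_jS(A|M)_{\rho_j}$.
Indeed, $S(A)$ and $I(A:M)$ exceed their averages over the blocks by the same finite Holevo quantity.
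\item[(P2)] If $\rho_k\to\rho$ and $S(A)_{\rho_k}\to S(A)_\rho<\infty$, then $S(A|M)_{\rho_k}\to S(A|M)_\rho$.
Indeed, along convergent purifications on $AMM'$, both terms of $I(A:M)+I(A:M')=2S(A)$ are lower semicontinuous.
\end{itemize}

\begin{definition}[conditional independence]
The systems $A_1,\ldots,A_K$ are conditionally independent given $M$ if each of them has finite entropy and $S(A_1\ldots A_K|M)=\sum_iS(A_i|M)$.
\end{definition}

The following form of the structure theorem of \cite{HJPW} is proven in Appendix \ref{app:Markov}.

\begin{lemma}\label{lem:Markov}
Systems $A_1,\ldots,A_K$ of finite entropy are conditionally independent given $M$ iff the support of $\rho_M$ has a decomposition $\bigoplus_j\bigotimes_iM_{ij}$ in which $\rho=\bigoplus_j\pi_j\bigotimes_i\rho_{A_iM_{ij}}$.
\end{lemma}

\subsection{Linear mixing and partial sums}
Let $A_1,\ldots,A_K$ have $n$ modes each, and let $L_1,\ldots,L_K$ be real $2n\times2n$ matrices such that $\sum_iL_i\Delta L_i^T=\Delta$.
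The output $C$ is the subsystem of $A_1\ldots A_K$ with quadratures $R_C=\sum_iL_iR_{A_i}$.
For $s\subseteq\{1,\ldots,K\}$ let
\[
R_s:=\sum_{i\in s}L_iR_{A_i}\;,\qquad\Delta_s:=\sum_{i\in s}L_i\Delta L_i^T\;,\qquad\eta_s:=(\det\Delta_s)^{\frac1{2n}}\;.
\]
We call $s$ \emph{regular} if $\eta_s>0$.
In this case $\Delta_s=T_s\Delta T_s^T$ for a real matrix $T_s$ with $|\det T_s|=\eta_s^n$, and $T_s^{-1}R_s$ are the quadratures of an $n$-mode subsystem $C_s$.
The choice of $T_s$ affects $C_s$ only by a Gaussian unitary.
For inputs of finite entropy $S(C_s|M)$ is defined, because
\begin{equation}\label{eq:Ibound}
I(C_s:M)\le I(A_1\ldots A_K:M)\le2\sum_iS(A_i)\;.
\end{equation}

Let $\Theta$ be the matrix that changes the sign of all the $P^k$.
The beam-splitter is the case $L_1=\sqrt\eta\,\mathbb{I}$, $L_2=\sqrt{1-\eta}\,\mathbb{I}$, and the squeezing is the case $L_1=\sqrt\eta\,\mathbb{I}$, $L_2=\sqrt{\eta-1}\,\Theta$.
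For these two mixings we call the inputs $A$ and $B$, and put $\epsilon:=+1$ for the beam-splitter and $\epsilon:=-1$ for the squeezing.

\subsection{Quantum Gaussian states}
Consider a Gaussian state of $AM$ with covariance matrix $\sigma$, where $M$ has finitely many modes.
For $|z|<\half$ the matrix $\sigma+iz\Delta$ is positive definite.
We denote by $\sV_A(z)$ the Schur complement of its $M$ block.

\begin{lemma}[Gaussian conditional entropy]\label{lem:Gauss}
We have $S(A|M)=n+\half\int\ln\det\sV_A(z)\,\dd z$.
For a product of Gaussian states of the $A_iM_i$, with $M=M_1\ldots M_K$, we have $T_s\sV_{C_s}T_s^T=\sum_{i\in s}L_i\sV_{A_i}L_i^T$.
\end{lemma}
\begin{proof}
If $\nu_k$ are the symplectic eigenvalues of $\sigma$, then $\det(\sigma+iz\Delta)=\prod_k(\nu_k^2-z^2)$, and the entropy is the sum of the terms $g(\nu_k-\half)=1+\int\ln(\nu_k+z)\,\dd z$.
Subtracting the resulting formulas for $AM$ and for $M$ gives the first claim.
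The second holds because the Schur complement commutes with direct sums and with congruences that leave $M$ untouched.
\end{proof}
\begin{remark}
Integral representations of Gaussian entropies are also used in \cite{Rubboli}.
\end{remark}

\section{Resolved conditional Fisher information}\label{sec:Fisher}
In this Section $\rho$ is a state of $AM$ in which $A$ has finite energy $E$.
Then $x\mapsto\rho^x$ is differentiable in trace norm.
We extend its derivative at $0$, $\partial_v\rho=-i[G_v,\rho]$, linearly to $v\in\mathbb{C}^{2n}$.
Let $v_k$ be the vector with $G_{v_k}=\hat a_k$.
The vectors $v_k$ and $\bar v_k$ form an orthonormal basis of $\mathbb{C}^{2n}$, and $\Theta v_k=-\bar v_k$.

\begin{definition}[resolved Fisher information]
For $|z|<\half$ and a bounded operator $Y$ on $AM$, let
\[
\|Y\|_{\rho,z}^2:=(\half+z)\Tr[\rho\,YY^\dag]+(\half-z)\Tr[\rho\,Y^\dag Y]\;.
\]
We call $Y$ a \emph{test} for $(\rho,v)$ if $\Tr[\rho Y]=0$ and $\Tr[Y^\dag\partial_v\rho]=1$.
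We define
\[
\frac1{F_z(\rho;v)}:=\inf_{Y\text{ test}}\|Y\|_{\rho,z}^2\;,\qquad J_z(\rho):=\frac1n\sum_{k=1}^nF_z(\rho;v_k)\;.
\]
\end{definition}

The condition $\Tr[\rho Y]=0$ does not affect the infimum, since subtracting the mean lowers the norm.
Let $\rho=\sum_jq_j|j\rangle\langle j|$ in a complete eigenbasis.
The Cauchy--Schwarz inequality, which is asymptotically attained by operators of finite rank, gives
\begin{equation}\label{eq:spectral}
F_z(\rho;v)=\sum_{q_j\ne q_l}\frac{(q_j-q_l)^2\,|\langle j|G_v|l\rangle|^2}{(\half+z)q_j+(\half-z)q_l}\;.
\end{equation}
Hence $F_z$ is a Hermitian quadratic form in $v$, and $F_z(\rho;\bar v)=F_{-z}(\rho;v)$.
For a state that is block diagonal in $M$, it is the average of its values on the blocks.

\begin{lemma}[partial fractions]\label{lem:poles}
There are real numbers $\mu_\alpha,\nu_\alpha$ such that
\begin{equation}\label{eq:poles}
J_z(\rho)=\sum_\alpha\frac{\mu_\alpha}{\nu_\alpha+z}\;,\quad|\nu_\alpha|\ge\half\;,\quad\mu_\alpha\nu_\alpha>0\;,\quad\sum_\alpha\mu_\alpha=1\;,\quad\sum_\alpha\mu_\alpha\nu_\alpha\le E+\half\;.
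\end{equation}
Moreover, $1/(E+1)\le J_z(\rho)\le(2E+1)/(\frac14-z^2)$.
\end{lemma}
\begin{proof}
Put $w_{jl}=\frac1n\sum_k|\langle j|\hat a_k|l\rangle|^2$, so that $\sum_{jl}w_{jl}q_j=E+1$ and $\sum_{jl}w_{jl}q_l=E$.
Take $\mu_{jl}=w_{jl}(q_j-q_l)$ and $\nu_{jl}=\frac{q_j+q_l}{2(q_j-q_l)}$, for the pairs with $\mu_{jl}\ne0$.
This gives \eqref{eq:poles}.
The lower bound follows from $1\le J_z\sum_\alpha\mu_\alpha(\nu_\alpha+z)$.
The upper bound holds because the denominator in \eqref{eq:spectral} is at least $(\frac14-z^2)(q_j+q_l)$.
\end{proof}

\begin{theorem}[de Bruijn identity and scaling]\label{thm:dB}
Let $T$ be a real invertible matrix, let $e_1,\ldots,e_{2n}$ be the standard basis, and put
\[
\rho_t:=\EE\,\rho^{\sqrt t\,T^{-1}X}\;,\qquad j(t):=\frac1{2n}\sum_{k=1}^{2n}\int F_z(\rho_t;T^{-1}e_k)\,\dd z\;.
\]
Then $S(A|M)_{\rho_t}=S(A|M)_\rho+n\int_0^tj(t')\,\dd t'$, and
\begin{equation}\label{eq:scaling}
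S(A|M)_{\rho_t}\le n\ln(et)-\ln|\det T|+o(1)\qquad(t\to\infty)\;.
\end{equation}
If $T=\mathbb{I}$, then $j(t)=\int J_z(\rho(t))\,\dd z$ and \eqref{eq:scaling} is an equality.
\end{theorem}
\begin{proof}
Fix $t>0$ and put $\sigma_X=(\rho_t)^{\sqrt h\,T^{-1}X}$, so that $\EE\,\sigma_X=\rho_{t+h}$.
Donald's identity states that $\EE\,S(\sigma_X\|\omega)=\EE\,S(\sigma_X\|\rho_{t+h})+S(\rho_{t+h}\|\omega)$ for any state $\omega$.
Applying it first to the product of the marginals of $\rho_{t+h}$ and then to $\rho_t$, we get
\begin{equation}\label{eq:Donald}
S(A|M)_{\rho_{t+h}}-S(A|M)_{\rho_t}=\EE\,S(\sigma_X\|\rho_{t+h})=\EE\,S(\sigma_X\|\rho_t)-S(\rho_{t+h}\|\rho_t)\;.
\end{equation}
By data processing, the last term is at most the relative entropy of two classical Gaussians of variances $t+h$ and $t$, which is $O(h^2)$.

For states $\sigma=\sum_jq'_j|j'\rangle\langle j'|$ and $\omega=\sum_lq_l|l\rangle\langle l|$, let
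\[
\chi_z(\sigma\|\omega):=\sup_Y\frac{|\Tr[Y^\dag(\sigma-\omega)]|^2}{(\half+z)\Tr[\sigma YY^\dag]+(\half-z)\Tr[\omega Y^\dag Y]}=\sum_{q'_j\ne q_l}\frac{(q'_j-q_l)^2\,|\langle j'|l\rangle|^2}{(\half+z)q'_j+(\half-z)q_l}\;.
\]
Taylor's formula for $q\ln q$ gives $S(\sigma\|\omega)=\int(\half-z)\,\chi_z(\sigma\|\omega)\,\dd z$, as in \cite{LR}.
The states $\sigma_X$ and $\rho_t$ are mixtures of the same displaced copies of $\rho$, with Gaussian densities $\gamma'$ and $\gamma$ of variance $t$ whose means differ by $\sqrt hX$.
The Cauchy--Schwarz inequality in the first expression for $\chi_z$, and the convexity of $1/x$, give
\[
\chi_z(\sigma_X\|\rho_t)\le\int_{\mathbb{R}^{2n}}\frac{(\gamma'-\gamma)^2}{(\half+z)\gamma'+(\half-z)\gamma}\le e^{h|X|^2/t}-1\;.
\]
Since the energy is finite, $\delta^{-1}(D(\delta x)-\mathbb{I})\sqrt{\rho_t}\to-iG_x\sqrt{\rho_t}$ in Hilbert--Schmidt norm as $\delta\to0$.
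The weights in \eqref{eq:spectral} are $O(q_j+q_l)$ for fixed $z$.
Hence the second expression for $\chi_z$ shows that $h^{-1}\chi_z(\sigma_X\|\rho_t)\to F_z(\rho_t;T^{-1}X)$ as $h\to0$, and this limit is even in $z$.
By dominated convergence in \eqref{eq:Donald}, $S(A|M)_{\rho_t}$ has right derivative $n\,j(t)\le n/t$ at every $t>0$.
It is continuous for $t\ge0$ by (P2), so it is the integral of this derivative.

The bound \eqref{eq:scaling} follows from $S(A|M)\le S(A)$ and \eqref{eq:maxent}.
Let $T=\mathbb{I}$.
The formula for $j$ follows by taking the trace of the form $F_z$ in the basis $v_k,\bar v_k$.
It is proven in \cite[Section 5]{DT} that $S(A|M)_{\rho(t)}\ge n\ln(et)$ if $A$ has finite energy and $S(M)<\infty$.
This applies to a purification of $\rho_A$.
Any other memory is obtained from the purifying system by a channel, so the bound holds for it too.
\end{proof}

\section{Quantum conditional Stam inequality for partial sums}\label{sec:Stam}
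For a regular set $s$, let $\rho_s(t):=\EE\,(\rho_{C_sM})^{\sqrt t\,T_s^{-1}X}$ be the state of $C_sM$ after $R_s$ has been shifted by $\sqrt tX$.

\begin{theorem}[resolved Stam inequality]\label{thm:Stam}
Let $A_1,\ldots,A_K$ have finite energy and be conditionally independent given $M$.
Fix $z$ and a unit vector $v\in\mathbb{C}^{2n}$, and write $F(t)=F_z(\rho_{CM}(t);v)$ and $F_s(t)=F_z(\rho_s(t);T_s^{-1}v)$.
Let $\beta$ be a fractional packing on the regular sets, and let $\tau_s\in[0,1]$ satisfy $\sum_s\beta_s\tau_s\le1$.
Then, for $t>0$,
\begin{equation}\label{eq:Stam}
\frac1{F(t)}\ge\sum_s\frac{\beta_s}{F_s(\tau_st)}+\Big(1-\sum_s\beta_s\tau_s\Big)t\;.
\end{equation}
\end{theorem}
\begin{proof}
For $c\ge0$ the function $(x_s)\mapsto(c+\sum_s\beta_s/x_s)^{-1}$ is concave.
Hence \eqref{eq:Stam} is preserved when the Fisher informations are averaged, and by Lemma \ref{lem:Markov} we may assume $\rho=\bigotimes_i\rho_{A_iM_i}$.

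Let $\mathcal{H}$ be the Hilbert space obtained from the bounded operators on $A_1\ldots A_KM$ with the seminorm $\|\cdot\|_{\rho,z}$.
Let $\Pi_s$ take the expectation over the factors $A_iM_i$ with $i\notin s$.
Since $\rho$ is a product, the $\Pi_s$ are orthogonal projections of $\mathcal{H}$, and $\Pi_s\Pi_{s'}=\Pi_{s\cap s'}$.
Therefore $\mathcal{H}=\bigoplus_u\mathcal{H}_u$, where $u$ runs over the subsets of $\{1,\ldots,K\}$ and $\Pi_s$ projects onto $\bigoplus_{u\subseteq s}\mathcal{H}_u$.
The space $\mathcal{H}_\emptyset$ consists of the multiples of the identity.

Let $Y$ be a test for $(\rho_{CM}(t),v)$, and put $Y(x)=D_C(x)^\dag\,Y\,D_C(x)\in\mathcal{H}$.
Expand this function of $x$ in the Hermite polynomials of the Gaussian measure of variance $t$.
Let $N_{u,m}$ be the squared norm of its component of degree $m$ with values in $\mathcal{H}_u$.
The squared seminorm is linear in the state, so
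\begin{equation}\label{eq:Hermite}
\|Y\|^2_{\rho_{CM}(t),z}=\sum_{u,m}N_{u,m}\;,\qquad N_{\emptyset,0}=0\;,\qquad N_{\emptyset,1}=t\,|\nabla Y|^2\ge t\;.
\end{equation}
Here $\nabla Y$ is the gradient at $0$ of $x\mapsto\Tr[\rho_{CM}(t)^x\,Y]$, and its scalar product with $v$ is $1$.

For a regular $s$ and $\tau\in[0,1]$, define $Y_s:=\EE\,\Pi_sY\big(\sqrt{(1-\tau)t}\,X\big)$.
For operators $O_i$ on $M_i$, the map $\Pi_s$ sends $e^{i\zeta\cdot R_C}\otimes\bigotimes_iO_i$ to a multiple of $e^{i\zeta\cdot R_s}\otimes\bigotimes_{i\in s}O_i$.
Since $\Pi_s$ is normal, it maps all the bounded operators on $CM$ to operators on $C_sM$, and turns shifts of $R_C$ into shifts of $R_s$.
It follows that $\Tr[\rho_s(\tau t)^{T_s^{-1}x}\,Y_s]=\Tr[\rho_{CM}(t)^x\,Y]$ for all $x$, so $Y_s$ is a test for $(\rho_s(\tau t),T_s^{-1}v)$.
Averaging out a fraction $1-\tau$ of the variance multiplies the squared norm of a Hermite polynomial of degree $m$ by $\tau^m$.
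Hence
\begin{equation}\label{eq:drop}
\frac1{F_s(\tau t)}\le\|Y_s\|^2_{\rho_s(\tau t),z}=\sum_{u\subseteq s}\sum_m\tau^mN_{u,m}\;.
\end{equation}
Take $\tau=\tau_s$, multiply by $\beta_s$ and sum over $s$.
If $u\ne\emptyset$, the coefficient of $N_{u,m}$ is at most $\sum_{s\supseteq u}\beta_s\le1$.
If $u=\emptyset$ and $m\ge1$, it is at most $\sum_s\beta_s\tau_s$.
By \eqref{eq:Hermite}, the right-hand side of \eqref{eq:Stam} is then at most $\|Y\|^2_{\rho_{CM}(t),z}$.
The infimum over $Y$ gives the claim.
\end{proof}

Write $V_A(z,t):=1/J_z(\rho_{AM}(t))$, and similarly for the other systems.

\begin{corollary}\label{cor:Stam}
If $A$ has energy at most $E$, then $V_A(z,t)-t$ is nondecreasing in $t$, and $t\le V_A(z,t)\le E+1+t$.
For the beam-splitter and the squeezing, with conditionally independent inputs of finite energy and $t_A,t_B>0$,
\begin{equation}\label{eq:Stam2}
V_C\big(z,\eta t_A+|1-\eta|t_B\big)\ge\eta\,V_A(z,t_A)+|1-\eta|\,V_B(\epsilon z,t_B)\;.
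\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:Stam} with $K=1$ and with $K=2$, giving weight $1$ to each singleton, and average the Fisher informations over $v=v_1,\ldots,v_n$.
The sign $\epsilon$ comes from $\Theta v_k=-\bar v_k$.
The upper bound on $V_A$ is in Lemma \ref{lem:poles}.
\end{proof}

\section{Quantum conditional Entropy Power Inequality for partial sums}\label{sec:EPI}
\begin{theorem}[conditional Entropy Power Inequality for partial sums]\label{thm:EPI}
Let the $n$-mode systems $A_1,\ldots,A_K$ have finite entropy and be conditionally independent given an arbitrary quantum system $M$.
For any linear mixing and any fractional packing $\beta$ on the regular sets,
\[
\exp\frac{S(C|M)}{n}\ge\sum_s\beta_s\,\eta_s\exp\frac{S(C_s|M)}{n}\;.
\]
\end{theorem}
\begin{remark}
For singletons $\eta_{\{i\}}=|\det L_i|^{1/n}$, and we recover the inequalities of \cite{DT,FD} without their hypotheses on the energy and on $S(M)$.
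For trivial $M$, finite energy and $L_i=\mathbb{I}/\sqrt K$ we recover \cite[Theorem 1]{BM}.
\end{remark}
\begin{proof}
Put $h=S(C|M)/n$ and $h_s=S(C_s|M)/n+\ln\eta_s$.
Suppose first that the energy is finite.
Let $j$ and $j_s$ be the functions of Theorem \ref{thm:dB} for $C$ with $T=\mathbb{I}$ and for $C_s$ with $T=T_s$.
For $t\to\infty$,
\[
h+\int_0^tj=\ln(et)+o(1)\;,\qquad h_s+\int_0^tj_s\le\ln(et)+o(1)\;.
\]
Let $\tau_s\in(0,1]$ satisfy $\sum_s\beta_s\tau_s=1$.
By \eqref{eq:Stam} and the Cauchy--Schwarz inequality, $F(t)\le\sum_s\beta_s\tau_s^2F_s(\tau_st)$.
Hence $j(t)\le\sum_s\beta_s\tau_s^2j_s(\tau_st)$.
Integrating in time we get
\begin{equation}\label{eq:linear}
h\ge\sum_s\beta_s\tau_s\,(h_s-\ln\tau_s)\;.
\end{equation}
A packing made of a single set, with $\beta_s=\tau_s=1$, shows that $h\ge h_s$ for every regular $s$.
For a general $\beta$, let $N=\sum_s\beta_se^{h_s}$.
If $e^{h_s}\ge N$ for some $s$ we are done.
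Otherwise \eqref{eq:linear} with $\tau_s=e^{h_s}/N$ gives $h\ge\ln N$.

Now let $\rho=\bigotimes_i\rho_{A_iM_i}$ have arbitrary energy.
Lemma \ref{lem:approx} in Appendix \ref{app:approx} gives product states of finite energy that converge to $\rho$, along which the entropies of the $A_i$, of the $C_s$ and of $C$ converge.
The conditional entropies then converge too: by (P2) if the limit entropy is finite, and by \eqref{eq:Ibound} if it is infinite.
So the claim holds for $\rho$.

For a general state, apply this to each block of Lemma \ref{lem:Markov}.
The inputs have finite entropy in each block by concavity.
The claim follows from (P1) and Jensen's inequality for the convex function $(h_s)\mapsto\ln\sum_s\beta_se^{h_s}$.
\end{proof}

\begin{corollary}[monotonicity along the central limit theorem]\label{cor:CLT}
Let $A_1M_1,A_2M_2,\ldots$ be independent copies of a state with $S(A)<\infty$, and let $C_K$ have quadratures $(R_{A_1}+\cdots+R_{A_K})/\sqrt K$.
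Then $S(C_K|M_1\ldots M_K)$ is nondecreasing in $K$.
\end{corollary}
\begin{proof}
Take the $K$ sets of size $K-1$, with $\beta_s=1/(K-1)$ and $\eta_s=(K-1)/K$.
\end{proof}

\begin{theorem}[optimality]\label{thm:opt}
Let the $L_i$ be invertible, and fix numbers $N_s\ge0$ for the regular sets.
Consider the conditionally independent inputs such that $\eta_s\exp(S(C_s|M)/n)\ge N_s$ for all $s$.
The infimum of $\exp(S(C|M)/n)$ over these inputs is the maximum of $\sum_s\beta_sN_s$ over the fractional packings.
\end{theorem}
\begin{proof}
By linear programming duality, the maximum equals the infimum of $\sum_ix_i$ over the $x_i>0$ with $\sum_{i\in s}x_i>N_s$ for all $s$.
Fix such numbers.
For $x>0$ and large $k$, the two-mode Gaussian state of \cite[Section 7]{DT} with covariance matrix
\[
k\begin{pmatrix}\frac kx\,\mathbb{I}&\sqrt{\frac{k^2}{x^2}-1}\;\Theta\\\sqrt{\frac{k^2}{x^2}-1}\;\Theta&\frac kx\,\mathbb{I}\end{pmatrix}
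\qquad\text{has}\qquad\sV(z)=(k^2-z^2)\Big(\frac{k^2}x-iz\Delta\Big)^{-1}\;.
\]
This tends uniformly to $x\,\mathbb{I}$ as $k\to\infty$.
By Williamson's theorem, tensor products and Gaussian unitaries then give states of $A_iM_i$ with $L_i\sV_{A_i}L_i^T\to(x_i/e)\,\mathbb{I}$.
By Lemma \ref{lem:Gauss}, $\eta_s\exp(S(C_s|M)/n)\to\sum_{i\in s}x_i$ for every regular $s$, including the full set.
\end{proof}

\section{The optimal inequality at finite energy}\label{sec:energy}
From now on we consider the beam-splitter and the squeezing.

\begin{definition}[profiles]
For $E\ge0$, let $\cV(E)$ be the set of the functions on $(-\half,\half)$ of the form
\begin{equation}\label{eq:profile}
V(z)=(\half+z)\exp\int_{|\nu|\ge\frac12}\frac{\xi(\nu)\,\dd\nu}{\nu+z}\;,\qquad0\le\xi\le1\;,\qquad\int_{|\nu|\ge\frac12}\xi(\nu)\,\dd\nu\le E\;.
\end{equation}
We write
\[
\cS(V):=1+\int\ln V(z)\,\dd z\;,\qquad(V\boxplus W)(z):=\eta V(z)+|1-\eta|W(\epsilon z)\;.
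\]
For $|a|\le g(E_A)$ and $|b|\le g(E_B)$ we define
\begin{equation}\label{eq:Phi}
\Phi(a,b;E_A,E_B):=\min\big\{\cS(V\boxplus W):V\in\cV(E_A),\ W\in\cV(E_B),\ \cS(V)=a,\ \cS(W)=b\big\}\;.
\end{equation}
\end{definition}

In terms of the two densities $\xi$, the constraints in \eqref{eq:Phi} are linear and the objective is convex.
The indicator functions of $[\half,\half+E]$ and of $[-\half-E,-\half]$ give $\cS(V)=g(E)$ and $\cS(V)=-g(E)$, so the program is feasible.
The minimum is attained by part (iii) of the next lemma.

\begin{lemma}\label{lem:profiles}
\begin{itemize}
\item[(i)] If $A$ has energy at most $E$, then $z\mapsto1/J_z(\rho_{AM})$ belongs to $\cV(E)$.
\item[(ii)] If $V\in\cV(E)$ and $t\ge0$, then $V+t$ and $\big(1/V+t/(\frac14-z^2)\big)^{-1}$ belong to $\cV(E+t)$.
\item[(iii)] If $V_k\in\cV(E_k)$ and $E_k\to E$, then the $|\ln V_k|$ have a common integrable bound, and a subsequence converges pointwise to an element of $\cV(E)$.
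\item[(iv)] Every element of $\cV(E)$ is a pointwise limit of profiles $V\in\cV(E)$ such that $V(iz\Delta)=\sV_A(z)$ for a Gaussian state of $AM$ in which $A$ is one mode with energy at most $E$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Nevanlinna's theorem \cite{Donoghue} in the following form.
Let $\psi$ be analytic off the real half-lines $|z|\ge\half$ and real on $(-\half,\half)$.
Then $\psi(z)=-\int\dd m(\nu)/(\nu+z)$ for a positive measure $m$ of mass $E'$ on $|\nu|\ge\half$ iff $\operatorname{Im}\psi\ge0$ on the upper half-plane and $-z\psi(z)\to E'$ as $z\to i\infty$.
Moreover, $m$ has a density bounded by $1$ iff $\operatorname{Im}\psi\le\pi$.

Apply this to $\psi=\ln\varphi$, where $\varphi:=(\half+z)/V$.
It shows that a positive $V$ belongs to $\cV(E)$ iff $\varphi$ extends analytically to the same domain, with $\operatorname{Im}\varphi\ge0$ on the upper half-plane and $\varphi(z)=1-E'/z+o(1/z)$ at $i\infty$ for some $E'\le E$.

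(i) By \eqref{eq:poles}, $\varphi=1-\sum_\alpha\mu_\alpha(\nu_\alpha-\half)/(\nu_\alpha+z)$.
The numerators are nonnegative and their sum is at most $E$.

(ii) The two operations replace $\varphi$ by $\big(1/\varphi+t/(\half+z)\big)^{-1}$ and by $\varphi+t/(\half-z)$.
Both preserve the sign of the imaginary part and increase $E'$ by $t$.

(iii) The integral in the exponent of \eqref{eq:profile} has modulus at most $\ln\big(1+E/(\half-|z|)\big)$.
Take a subsequence along which the $\xi_k$ converge weakly$^*$ in $L^\infty$.
The integrals converge, since the $\xi_k$ are bounded in $L^1$ and the kernel vanishes at infinity.

(iv) Any admissible $\xi$ is a weak$^*$ limit of indicator functions of finite disjoint unions of intervals $[\alpha_k,\beta_k]$ of total length at most $E$.
For such a union $\varphi=\prod_k(\alpha_k+z)/(\beta_k+z)$.
Its poles are simple with negative residues, and $\varphi(-\half)\ge0$.
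Hence $1/V=\varphi/(\half+z)$ is a finite sum of the form \eqref{eq:poles}, where the last two conditions follow from the expansion at infinity.

Take independent thermal modes with quadratures $R_\alpha$ and covariance matrices $|\nu_\alpha|\,\mathbb{I}$.
Let $L_\alpha=\sqrt{\mu_\alpha}\,\mathbb{I}$ if $\mu_\alpha>0$, and $L_\alpha=\sqrt{-\mu_\alpha}\,\Theta$ otherwise.
Then $R_A=\sum_\alpha L_\alpha R_\alpha$ defines a mode with energy $\sum_\alpha\mu_\alpha\nu_\alpha-\half\le E$.
Complete it to a symplectic change of coordinates, and let $M$ consist of the other modes.
The first block column of the inverse change of coordinates has entries $\Delta L_\alpha^T\Delta^{-1}=\pm L_\alpha$.
Since $\sV_A^{-1}$ is the $A$ block of $(\sigma+iz\Delta)^{-1}$,
\[
\sV_A(z)^{-1}=\sum_\alpha L_\alpha\big(|\nu_\alpha|+iz\Delta\big)^{-1}L_\alpha=\sum_\alpha\mu_\alpha(\nu_\alpha+iz\Delta)^{-1}=V(iz\Delta)^{-1}\;.\qedhere
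\]
\end{proof}

We now show that the profile of a state nearly determines its conditional entropy, provided that mixing two copies hardly changes this entropy.
Let $\mathcal{G}$ be the finite group of $n\times n$ unitary matrices generated by the permutations and by the diagonal matrices with entries in $\{\pm1,\pm i\}$.
We call $\rho_{AM}$ \emph{symmetric} if for each $U\in\mathcal{G}$ the transformation $\hat a\mapsto U\hat a$ of $A$, combined with some unitary on $M$, leaves it invariant.
Given two independent copies $AM$ and $A'M'$, we denote by $A^\pm$ the systems with quadratures $(R_A\pm R_{A'})/\sqrt2$.

\begin{lemma}[profile and entropy]\label{lem:defect}
Let $A$ have energy at most $E$.
Put $a=S(A|M)/n$, $a^+=S(A^+|MM')/n$ and $\omega(t)=2\pi\sqrt{t(2E+2t+1)}$.
For every $t>0$,
\begin{equation}\label{eq:upper}
\cS(V_A(\cdot,t))\le a+\omega(t)\;.
\end{equation}
If $\rho_{AM}$ is symmetric, we also have
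\begin{equation}\label{eq:lower}
\cS(V_A(\cdot,t))\ge a-5\Big(1+\frac{2(E+1)}t\Big)(a^+-a)\;.
\end{equation}
\end{lemma}
\begin{proof}
We write $V(t)$ for $V_A(\cdot,t)$, and put $d(t)=S(A|M)_{\rho(t)}/n-\cS(V(t))$.
By Theorem \ref{thm:dB} and Corollary \ref{cor:Stam}, $d(t)\to0$ for $t\to\infty$, and for $t<t'$
\begin{equation}\label{eq:d}
d(t)-d(t')=\int\left(\ln\frac{V(t')}{V(t)}-\int_t^{t'}\frac{\dd r}{V(r)}\right)\dd z\;.
\end{equation}
This is nonnegative because $V(r)\ge V(t)+r-t$.
So $d$ is nonincreasing and $d\ge0$.
The geometric mean of the bounds of Lemma \ref{lem:poles} and Corollary \ref{cor:Stam} gives $V(r)^{-2}\le(2E+2r+1)/\big(r(\frac14-z^2)\big)$.
Integrating $1/V$ we get $a\le S(A|M)_{\rho(t)}/n\le a+\omega(t)$, and \eqref{eq:upper} follows.

Let now $\rho_{AM}$ be symmetric.
Its first moments vanish, so $A^+$ has energy at most $E$.
The state $\rho^+$ of $A^+MM'$ is symmetric, and the heat semigroup preserves symmetry.
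For symmetric states $F_z(\cdot\,;v_1)=J_z$.
Write $V^+$ for $V_{A^+}$, and note that $V^+\ge V$ by \eqref{eq:Stam2}.
We claim that
\begin{equation}\label{eq:stable}
V(2t)+2V(t)\le3V^+(t)+t\;.
\end{equation}

Let $Y$ be a test for $(\rho^+(t),v_1)$.
The diagonal subgroup of $\mathcal{G}$ acts on the vectors $v_k,\bar v_k$ through $2n$ distinct characters.
Averaging the conjugates of $Y$ under these symmetries against the character of $v_1$, we get a test with no larger norm and with $\nabla Y=v_1$.
For this test $N_{\emptyset,1}=t$ in \eqref{eq:Hermite}.
Apply \eqref{eq:drop} to the two copies, for which $1/F_s(\tau t)=V(2\tau t)/2$.
The sum of the two inequalities is
\[
V(2\tau t)\le\sum_m\tau^m\big(2N_{\emptyset,m}+N_{\{1\},m}+N_{\{2\},m}\big)\;.
\]
Add the case $\tau=1$ to twice the case $\tau=\half$.
Apart from $N_{\emptyset,0}=0$, every term gets a coefficient at most $3$, except $N_{\emptyset,1}$, which gets $4$.
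This proves \eqref{eq:stable}.

In \eqref{eq:d} with $t'=2t$ we now use $V(r)\le V(2t)-(2t-r)$, and then \eqref{eq:stable}:
\[
d(t)-d(2t)\le\int\ln\frac{V(2t)-t}{V(t)}\,\dd z\le3\int\Big(\frac{V^+(t)}{V(t)}-1\Big)\dd z\le3(E+1+t)\int\Big(\frac1{V(t)}-\frac1{V^+(t)}\Big)\dd z\;.
\]
By Theorem \ref{thm:dB}, integrating the last integral over $t>0$ gives $a^+-a$.
Therefore
\[
d(t)\ln2\le\int_{t/2}^t\frac{d(r)}r\,\dd r=\int_{t/2}^\infty\frac{d(r)-d(2r)}r\,\dd r\le3\Big(1+\frac{2(E+1)}t\Big)(a^+-a)\;.
\]
Since $\cS(V(t))\ge a-d(t)$, this proves \eqref{eq:lower}.
\end{proof}

\begin{theorem}[optimal inequality at finite energy]\label{thm:energy}
Let the $n$-mode systems $A$ and $B$ be conditionally independent given an arbitrary quantum system $M$.
Let their energies be at most $E_A$ and $E_B$, and let $S(A|M)=na$ and $S(B|M)=nb$.
Then the output of the beam-splitter or of the squeezing satisfies
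\[
S(C|M)\ge n\,\Phi(a,b;E_A,E_B)\;.
\]
Conversely, let $|a|\le g(E_A)$ and $|b|\le g(E_B)$.
For every $n$ there is a sequence of Gaussian states $\rho_{AM_1}\otimes\rho_{BM_2}$ that obey the energy constraints, and whose three conditional entropies tend to $na$, $nb$ and $n\,\Phi(a,b;E_A,E_B)$.
\end{theorem}
\begin{proof}
Let $c=S(C|M)/n$.
Draw $U\in\mathcal{G}$ uniformly and store it in the memory.
Apply $U$ to $A$, and apply to $B$ the matrix $U$ if $\eta<1$ and $\bar U$ if $\eta>1$.
The output is transformed by $U$, so $a$, $b$, $c$, the energies and the conditional independence are unchanged.
We may thus assume that each of these joint transformations of $AB$ can be undone by a unitary on $M$.
In particular $\rho_{AM}$ and $\rho_{BM}$ are symmetric.

From two copies of $\rho$ we form two descendants.
The first has inputs $A^+,B^+$ and memory $MM'$.
The second has inputs $A^-,B^-$ and memory $A^+B^+MM'$.
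Their outputs are $C^+$ and $C^-$.
Both descendants have the symmetry and the energies of $\rho$, and both have the form of Lemma \ref{lem:Markov}.
That form also gives $S(A^-|A^+B^+MM')=S(A^-|A^+MM')$, and likewise for $B^-$.
Data processing gives $S(C^-|A^+B^+MM')\le S(C^-|C^+MM')$.
By the chain rule, the conditional entropies per mode of the descendants satisfy
\[
a^++a^-=2a\;,\qquad b^++b^-=2b\;,\qquad c^++c^-\le2c\;.
\]

Iterate this construction, choosing a descendant uniformly at random at each step, and let $a_k,b_k,c_k$ be the values after $k$ steps.
Then $\EE\,c_k\le c$, while $a_k$ and $b_k$ are martingales, bounded by \eqref{eq:maxent}.
Their increments $\pm(a_k^+-a_k)$ and $\pm(b_k^+-b_k)$ therefore tend to $0$ in $L^2$.

Fix $t>0$, and let $V_k$ and $W_k$ be the functions $V_A(\cdot,t)$ and $V_B(\cdot,t)$ of the $k$-th descendant.
We use Lemma \ref{lem:defect} with a value of $E$ that bounds the energies of all the inputs and outputs.
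By \eqref{eq:upper} for the output and \eqref{eq:Stam2},
\[
c_k\ge\cS(V_k\boxplus W_k)-\omega(t')\;,\qquad t'=(\eta+|1-\eta|)\,t\;.
\]
Put $\bar V=\exp\EE\ln V_k$ and $\bar W=\exp\EE\ln W_k$.
By Lemma \ref{lem:profiles}(i) and \eqref{eq:profile}, they belong to $\cV(E_A+t)$ and $\cV(E_B+t)$.
By convexity, $c\ge\cS(\bar V\boxplus\bar W)-\omega(t')$.
By \eqref{eq:upper} and \eqref{eq:lower}, for $k$ large enough $\cS(\bar V)$ and $\cS(\bar W)$ are within $\omega(t)$ of $a$ and $b$.
Letting $t\to0$ and using Lemma \ref{lem:profiles}(iii), we obtain a feasible pair for \eqref{eq:Phi} with value at most $c$.

For the converse, approximate an optimal pair as in Lemma \ref{lem:profiles}(iv).
Since $\Theta\Delta\Theta=-\Delta$, Lemma \ref{lem:Gauss} gives $\sV_C(z)=(V\boxplus W)(iz\Delta)$.
The matrix $i\Delta$ has eigenvalues $\pm1$, so the three conditional entropies are $\cS(V)$, $\cS(W)$ and $\cS(V\boxplus W)$.
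They converge to $a$, $b$ and $\Phi$ by dominated convergence.
For $n$ modes, take tensor powers.
\end{proof}

\section{The size of the finite-energy correction}\label{sec:gap}
Let $N=\eta e^a+|1-\eta|e^b$, $\lambda=\eta e^a/N$ and $\Gamma=\Phi(a,b;E_A,E_B)-\ln N$.
By convexity $\Gamma\ge0$.
If $\eta<1$ and $a=b$, the choice $V=W$ shows that $\Gamma=0$.
In all the other cases we can define
\[
\ell(x,x'):=\frac{2\sqrt{xx'}}{\left|e^{(a-b)/2}-\epsilon\,e^{(b-a)/2}\right|}\;.
\]
In this Section $y:=\ln\frac{1+2z}{1-2z}$.
We first construct the profiles that will give the upper bound on $\Gamma$.

\begin{lemma}[periodic profiles]\label{lem:comb}
Let $E>0$ and $\ell\ge1$, and let $w\ne1$ lie on the circle with centre $1-iE/\ell$ and radius $E/\ell$.
There is $V\in\cV(E)$ such that
\begin{equation}\label{eq:comb}
\ln V(z)=\ln(\half+z)+\ln|w|+\frac y\pi\arg w+O(e^{-\pi\ell})\;,
\end{equation}
where $\arg w\in(-\pi,0)$ and the implied constant is universal.
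\end{lemma}
\begin{proof}
Write $w=1+E/(x_0+i\ell/2)$ with $x_0$ real.
Let $x(\phi)=\frac\ell2\cot\frac\phi2$, and let $\chi$ be the $2\pi$-periodic indicator function of the set where $x_0\le x(\phi)\le x_0+E$.
Parametrize $|\nu|>\half$ by $\nu=\half\coth\frac\omega2$ with $\omega\ne0$, and set $\xi(\nu)=\chi(\ell\omega)$.
Since $\sum_{j\in\mathbb{Z}}(\phi+2\pi j)^{-2}=1/(4\sin^2\frac\phi2)$,
\[
\int\xi\,\dd\nu=\int_{\mathbb{R}}\frac{\chi(\ell\omega)\,\dd\omega}{4\sinh^2\frac\omega2}\le\int_{\mathbb{R}}\frac{\chi(\ell\omega)\,\dd\omega}{\omega^2}=\int_0^{2\pi}\frac{\ell\,\chi(\phi)\,\dd\phi}{4\sin^2\frac\phi2}=E\;.
\]
The same change of variable gives
\[
\int\frac{\xi(\nu)\,\dd\nu}{\nu+z}=\int_{\mathbb{R}}\chi(\ell\omega)\,\mathcal{K}(\omega)\,\dd\omega\;,\qquad\mathcal{K}(\omega):=\half\coth\frac\omega2-\half\tanh\frac{\omega+y}2\;.
\]
We have the principal value integrals
\[
\int_{\mathbb{R}}e^{i\theta\omega}\,\mathcal{K}(\omega)\,\dd\omega=i\pi\,\frac{\cosh\pi\theta-e^{-i\theta y}}{\sinh\pi\theta}\;,\qquad\int_{-\pi}^\pi e^{ik\phi}\,\half\cot\frac\phi2\,\dd\phi=i\pi\operatorname{sgn}k\quad(k\in\mathbb{Z})\;.
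\]
The first equals $-y$ at $\theta=0$.
At $\theta=k\ell\ne0$ it equals $i\pi\operatorname{sgn}k+O(e^{-\pi|k|\ell})$, uniformly in $y$.
Comparing Fourier coefficients we get, uniformly in $\phi$ and $y$,
\[
\frac1\ell\sum_{j\in\mathbb{Z}}\mathcal{K}\Big(\frac{\phi+2\pi j}\ell\Big)=\half\cot\frac\phi2-\frac y{2\pi}+O(e^{-\pi\ell})\;.
\]
Multiply by $\chi(\phi)$ and integrate over a period, using $|\dd\phi|=\ell\,\dd x/(x^2+\ell^2/4)$.
The main term is
\[
\int_{x_0}^{x_0+E}\frac{x-\frac{\ell y}{2\pi}}{x^2+\ell^2/4}\,\dd x=\ln|w|+\frac y\pi\arg w\;,\qquad\text{since}\qquad\int_{x_0}^{x_0+E}\frac{\dd x}{x+i\ell/2}=\ln w\;.\qedhere
\]
\end{proof}

\begin{theorem}[size of the correction]\label{thm:gap}
Suppose that $\eta>1$ or $a\ne b$.
\begin{itemize}
\item[(i)] Let $\ell=\ell(E_A+\half,E_B+\half)$, and let $r$ be the ratio of the larger to the smaller of $E_A+\half$ and $E_B+\half$. Then
\[
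\Gamma\ge\frac{6\lambda(1-\lambda)}{r^2}\left(\frac{e^a-\epsilon e^b}{e^a+e^b}\right)^4\left(\frac\ell{1+2\pi\ell}\right)^2e^{-2\pi\ell}>0\;.
\]
\item[(ii)] Suppose that $E_A'=E_A-2\cosh a$ and $E_B'=E_B-2\cosh b$ are positive, and that $\ell'=\ell(E_A',E_B')\ge1$.
Then $\Gamma\le C_0\,e^{-2\pi\ell'}$ for a universal constant $C_0$.
\end{itemize}
\end{theorem}
\begin{remark}
If $a$, $b$ and $\eta$ are fixed and the energies grow with bounded ratio, both $\ell$ and $\ell'$ equal $\ell(E_A,E_B)+O(1)$.
This gives \eqref{eq:rate}.
\end{remark}
\begin{proof}
(i) The bound is continuous in $a$ and $b$.
By the converse part of Theorem \ref{thm:energy}, it is enough to prove it for $S(C|M)/n-\ln N$, for any state as in that theorem.
Let $p_A=e^a/N$ and $p_B=e^b/N$, and put
\[
f_A:=\frac{p_A}{V_A(z,p_At)}\;,\qquad f_B:=\frac{p_B}{V_B(\epsilon z,p_Bt)}\;.
\]
By Corollary \ref{cor:Stam}, $f_A,f_B\le1/t$ and $V_C(z,t)\ge\lambda/f_A+(1-\lambda)/f_B$.
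Theorem \ref{thm:dB} then gives
\begin{align}
\frac{S(C|M)}n-\ln N&=\int_0^\infty\!\!\int\Big(\lambda f_A+(1-\lambda)f_B-\frac1{V_C}\Big)\dd z\,\dd t\nonumber\\
&\ge\int_0^\infty\!\!\int\frac{\lambda(1-\lambda)(f_A-f_B)^2}{(1-\lambda)f_A+\lambda f_B}\,\dd z\,\dd t\ge\lambda(1-\lambda)\int_0^\infty t\int(f_A-f_B)^2\,\dd z\,\dd t\;.\label{eq:deficit}
\end{align}

For $\theta>0$ and $|\nu|>\half$, the substitution $u=e^y$ and Euler's Beta integral give
\[
\int e^{i\theta y}\,\dd z=\frac{\pi\theta}{\sinh\pi\theta}\;,\qquad\int\frac{e^{i\theta y}\,\dd z}{\nu+z}=\frac{\pi\big(1-q(\nu)^{i\theta}\big)}{i\sinh\pi\theta}\;,\qquad q(\nu):=\frac{2\nu-1}{2\nu+1}>0\;.
\]
If the function $J_z$ in \eqref{eq:poles} is bounded, no $\nu_\alpha$ equals $\pm\half$, and the series $zJ_z=1-\sum_\alpha\mu_\alpha\nu_\alpha/(\nu_\alpha+z)$ can be integrated term by term:
\[
\frac{\sinh\pi\theta}\pi\int e^{i\theta y}\,zJ_z\,\dd z=\theta+i\sum_\alpha\mu_\alpha\nu_\alpha\big(1-q(\nu_\alpha)^{i\theta}\big)\;.
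\]
This number lies in the closed disc with centre $\theta+i(E+\half)$ and radius $E+\half$.
For $J_{-z}$ the same holds with centre $-\theta+i(E+\half)$.
The corresponding transforms of $f_A$ and $f_B$ therefore lie in discs with centres $p_A\theta+im_A$ and $\epsilon p_B\theta+im_B$, and with radii
\[
m_A=p_A(E_A+\half+p_At)\;,\qquad m_B=p_B(E_B+\half+p_Bt)\;.
\]
Put $\kappa=|p_A-\epsilon p_B|$.
The distance between the two discs is at least
\[
\sqrt{\kappa^2\theta^2+(m_A-m_B)^2}-(m_A+m_B)\;.
\]
This convex function of $\theta$ vanishes at $\ell_t:=2\sqrt{m_Am_B}/\kappa$, where its slope is $\kappa\varrho_t$ with $\varrho_t:=2\sqrt{m_Am_B}/(m_A+m_B)$.
Choose $\theta=\ell_t+1/\pi$.
The Cauchy--Schwarz inequality and $\int z^2\,\dd z=\frac1{12}$ give
\[
\int(f_A-f_B)^2\,\dd z\ge12\Big(\frac{\kappa\varrho_t}{\sinh\pi\theta}\Big)^2\ge\frac{48}{e^2}\,\kappa^2\varrho_t^2\,e^{-2\pi\ell_t}\ge6\,\kappa^2\varrho_t^2\,e^{-2\pi\ell_t}\;.
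\]

Let $\gamma$ be the larger of $p_A/(E_A+\half)$ and $p_B/(E_B+\half)$.
Between the times $0$ and $t$, each radius grows by a factor in $[1,1+\gamma t]$.
Since $\ell_0=\ell$, we get $\ell_t\le\ell(1+\gamma t)$ and $\varrho_t^2\ge\varrho_0^2e^{-\gamma t}$.
Hence \eqref{eq:deficit} is at least
\[
6\lambda(1-\lambda)\Big(\frac{\kappa\varrho_0}{\gamma(1+2\pi\ell)}\Big)^2e^{-2\pi\ell}\;.
\]
At $t=0$ we have $\kappa\varrho_0=\kappa^2\ell/(m_A+m_B)$ and $\gamma(m_A+m_B)\le r(p_A+p_B)^2$, and (i) follows.

(ii) Consider the two circles in the lower half-plane that are tangent to the real axis at $e^{-a}$ and at $\epsilon e^{-b}$, with radii $e^{-a}E_A'/\ell'$ and $e^{-b}E_B'/\ell'$.
By the definition of $\ell'$, the squared distance between these two real points is four times the product of the radii.
So the circles touch each other at a non-real point $w$.

Apply Lemma \ref{lem:comb} with parameter $\ell'$ to get $V\in\cV(E_A')$ from the point $e^aw$.
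Apply it again to get $W\in\cV(E_B')$ from the point $e^bw$ if $\epsilon=1$, or from the point $-e^b\bar w$ if $\epsilon=-1$.
Put $U_A(z)=e^{-a}V(z)$ and $U_B(z)=e^{-b}W(\epsilon z)$.
Since $\ln(\half-z)=\ln(\half+z)-y$ and $\arg(-\bar w)=-\pi-\arg w$, in both cases \eqref{eq:comb} gives $\ln(U_A/U_B)=O(e^{-\pi\ell'})$ uniformly in $z$.

It remains to adjust the entropies.
Put $\tilde U_A=\big(1/U_A+1/(\frac14-z^2)\big)^{-1}\le\frac14$, and define $\tilde U_B$ in the same way.
This operation does not increase $|\ln(U_A/U_B)|$, so $\tilde U_A-\tilde U_B=O(e^{-\pi\ell'})$.
Choose $t_A,t_B\in[\frac1e-\frac14,\frac1e]$ such that $\cS(\tilde U_A+t_A)=\cS(\tilde U_B+t_B)=0$.
Since $\cS$ is strictly monotone, $|t_A-t_B|\le\sup|\tilde U_A-\tilde U_B|$.
Thus the functions
\[
u_A:=1+\ln(\tilde U_A+t_A)\;,\qquad u_B:=1+\ln(\tilde U_B+t_B)
\]
have zero integral and differ by $O(e^{-\pi\ell'})$.

By Lemma \ref{lem:profiles}(ii), $e^a(\tilde U_A+t_A)$ belongs to $\cV(E_A'+e^{-a}+e^at_A)\subseteq\cV(E_A)$.
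Likewise, $z\mapsto e^b(\tilde U_B(\epsilon z)+t_B)$ belongs to $\cV(E_B)$.
This pair is feasible for \eqref{eq:Phi}, and Hoeffding's lemma gives
\[
\Gamma\le\int\ln\big(\lambda e^{u_A}+(1-\lambda)e^{u_B}\big)\,\dd z\le\frac18\int(u_A-u_B)^2\,\dd z=O(e^{-2\pi\ell'})\;.\qedhere
\]
\end{proof}

\section{Entanglement-assisted classical capacity}\label{sec:cap}
Consider, as in \cite{Koenig,DT}, the channel that mixes its input $A$ with a fixed state of $B$ of energy $E_0$ and entropy $nS_0$.
Its entanglement-assisted classical capacity $C_{ea}$ at input energy $E>0$ is the supremum of $S(C)-S(C|M)$ over the pure states of $AM$ with energy at most $E$ \cite{Holevo}.

\begin{corollary}
We have $C_{ea}\le n\,g\big(\eta E+|1-\eta|E_0+\max\{\eta-1,0\}\big)-n\,\Phi\big(-g(E),S_0;E,E_0\big)$.
\end{corollary}
\begin{proof}
After centring the inputs, \eqref{eq:maxent} bounds $S(C)$ by the first term.
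The profile whose $\xi$ is the indicator function of $[-\half-E,-\half]$ is the pointwise smallest element of $\cV(E)$, and it has $\cS=-g(E)$.
So $\Phi(a,S_0;E,E_0)$ is smallest at $a=-g(E)$, and Theorem \ref{thm:energy} bounds $S(C|M)$.
\end{proof}

The bound of \cite[Section 8]{DT} has $\ln(\eta e^{-g(E)}+|1-\eta|e^{S_0})$ in place of $\Phi$.
Since $-g(E)<0\le S_0$, Theorem \ref{thm:gap} shows that the new bound is strictly smaller.

\section{Conclusions}\label{sec:concl}
The inequality for overlapping partial sums, and with it the monotonicity of the entropy along the central limit theorem, holds under conditioning on an arbitrary quantum memory.
For two inputs of limited energy, the optimal bound is the convex program \eqref{eq:Phi}, which approaches the entropy power bound at the exponential rate \eqref{eq:rate}.
We have not determined the constant factor in \eqref{eq:rate}, nor the optimal finite-energy bound for overlapping partial sums.

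\appendix
\section{Proof of Lemma \ref{lem:Markov}}\label{app:Markov}
States of the given form are conditionally independent by (P1) and additivity.
For the converse we start with two arbitrary systems of finite entropy and follow \cite{HJPW}; for $S(M)<\infty$ see also \cite{HZH}.
Restrict $M$ to the support of $\rho_M$.
By the chain rule, $I(A_2:A_1M)=I(A_2:M)<\infty$.
Petz's theorem on equality in the data-processing inequality \cite{Petz} (see also \cite{Shirokov}) then gives a channel $\mathcal{R}:M\to A_1M$ that maps $\rho_{MA_2}$ to $\rho$.

The channel $\mathcal{E}=\Tr_{A_1}\circ\,\mathcal{R}$ has the faithful invariant state $\rho_M$.
For any such channel there is a decomposition $M=\bigoplus_jM_{1j}\otimes M_{2j}$ with the following two properties \cite{CJ}.
The fixed points of $\mathcal{E}^\dag$ are the bounded operators $\bigoplus_j\mathbb{I}\otimes O_j$.
The Ces\`aro means of the powers of $\mathcal{E}$ converge to a channel that erases the off-diagonal blocks and resets each $M_{1j}$ to a fixed state $\omega_j$.
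Since $\rho_{MA_2}$ is invariant under $\mathcal{E}$, it equals $\bigoplus_j\pi_j\,\omega_j\otimes\rho_{M_{2j}A_2}$.

Let $K_\alpha$ be Kraus operators of $\mathcal{R}$, and let $O$ be a fixed point of $\mathcal{E}^\dag$.
Since $O^\dag$ and $O^\dag O$ are fixed too, $\sum_\alpha(OK_\alpha-K_\alpha O)^\dag(OK_\alpha-K_\alpha O)=0$.
So $\mathcal{R}$ preserves each block and acts trivially on $M_{2j}$, and $\rho$ has the required form.

For $K>2$, the subadditivity of the conditional entropy shows that the two systems $A_1$ and $A_2\ldots A_K$ are conditionally independent, and so are $A_2,\ldots,A_K$.
Decompose $M$ for the first pair.
By (P1) and subadditivity, $A_2,\ldots,A_K$ are conditionally independent given $M_{2j}$ in each block, and we conclude by induction.\qed

\section{Approximation by states of finite energy}\label{app:approx}
\begin{lemma}\label{lem:approx}
Any product state $\rho=\bigotimes_i\rho_{A_iM_i}$ is a limit of product states of finite energy along which the entropies of the $A_i$, of the $C_s$ and of $C$ converge in $[0,\infty]$ to their values in $\rho$.
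\end{lemma}
\begin{proof}
Let $X$ be a standard Gaussian vector in $\mathbb{R}^{2nK}$, and let $W_\delta=\EE\,D(\delta X)$ act on $A_1\ldots A_K$.
For small $\delta$, $W_\delta$ is a multiple of a product of thermal states, and $W_\delta\to\mathbb{I}$ strongly as $\delta\to0$.
Let $\Psi$ purify $\rho$, and put $\Psi_\delta=W_\delta\Psi/\|W_\delta\Psi\|$.
These vectors converge to $\Psi$, and they purify product states of finite energy.

Let $C'$ be one of the subsystems in the statement.
If $S(C')_\rho=\infty$, the claim follows from lower semicontinuity, so we assume $S(C')_\rho<\infty$.
In symplectic coordinates adapted to $C'$ and its complement, $D(x)=D(x')\otimes D(x'')$.
Expand the Gaussian density of $(X',X'')$ in products of Hermite functions.
The coefficients decay faster than any power, while the $L^1$ norms of the Hermite functions grow polynomially.
Hence
\[
W_\delta=\sum_{k\ge1}c_k\,O'_{k,\delta}\otimes O''_{k,\delta}\;,\qquad\|O'_{k,\delta}\|,\ \|O''_{k,\delta}\|\le1\;,\qquad c_k=O(k^{-2})\;,
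\]
with $c_k$ independent of $\delta$.

Let $r_d(\Psi)$ be the sum of all but the $d$ largest eigenvalues of the marginal of $\Psi$ on $C'$.
It is the squared distance of $\Psi$ from the vectors of Schmidt rank at most $d$.
Applying the first $d$ terms of the series to the nearest such vector, we get
\[
r_{d^2}(\Psi_\delta)\le C_1\big(r_d(\Psi)+d^{-2}\big)
\]
with a constant $C_1$ that is uniform in $d$ and in small $\delta$.
The ordered eigenvalues of $\rho_{C'}$ satisfy $q_k\le1/k$, so $\sum_kq_k\ln k\le S(C')_\rho<\infty$.
Therefore the decreasing sequence $\bar r_m:=C_1(r_{2^m}(\Psi)+4^{-m})$ is summable, and $r_{4^m}(\Psi_\delta)\le\bar r_m$.

For the marginal of $\Psi_\delta$, let $b_m$ be the sum of the eigenvalues with index in $(4^m,4^{m+1}]$.
They contribute at most $b_m\ln(4^{m+1}/b_m)\le3(m+1)b_m+e^{-m}$ to the entropy.
Summation by parts gives
\[
\sum_{m\ge m_0}(m+1)\,b_m\le(m_0+1)\,\bar r_{m_0}+\sum_{m>m_0}\bar r_m\;,
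\]
which tends to $0$ as $m_0\to\infty$, uniformly in $\delta$.
Since each eigenvalue converges as $\delta\to0$, so does the entropy.
\end{proof}

\end{document}
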